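# Hawking radiation of non-Schwarzschild black holes in higher derivative gravity: the emission law at all masses and a finite-time runaway

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravity with a Weyl-squared term has a branch of non-Schwarzschild black holes whose mass $M$ decreases through zero as the horizon grows. Their grey-body factors have been computed approximately for $M>0$, and their evaporation at $M<0$ has been modelled by a power law that continues for ever. Here we bound the geometry and the grey-body factors directly from the field equations. We prove that every such black hole emits Maxwell and Dirac quanta with a power lying between two constant multiples of $m^2(1+m|M|)^{4/3}$, where $m$ is the mass of the spin-two mode. At fixed coupling the emission therefore stays finite and nonzero at $M=0$. The exponent $4/3$ is set by the grey-body factors, which transmit a number of partial waves proportional to the horizon area. We obtain an explicit upper bound on the duration of any quasi-static evaporation along the branch. On an unbounded branch the mass diverges in finite time, as $-(t_*-t)^{-3}$, while the exterior curvature stays bounded.

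## I. Introduction

Observations of black holes now test gravity in the strong-field regime, but the last stage of evaporation probes far shorter scales, where corrections to the Einstein action should matter. The simplest corrections are quadratic in curvature, and they make the theory renormalizable [1]. In units $G=\hbar=c=1$ the action is

$$
I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\left(R-\alpha C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\beta R^2\right),\qquad \alpha>0 .
$$

Static asymptotically flat black holes have $R=0$, so one may set $\beta=0$ [2]. For a horizon of radius $r_0$ we write

$$
m=\frac1{\sqrt{2\alpha}},\qquad p=mr_0 .
$$

Lü, Perkins, Pope and Stelle found numerically a non-Schwarzschild branch that meets the Schwarzschild one at $p\approx0.876$ [2]. For larger $p$ its mass decreases. It vanishes at $p\approx1.14$ and, according to numerical integration, continues to arbitrarily negative values [3,4]. This "hot" part of the branch is stable against spherical perturbations [5]. Series solutions were given in [6], an analytic approximation in [7], and a computer-assisted existence proof at and near $p=1$ in [8].

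The Hawking radiation of these black holes was studied by Konoplya and Zinhailo [9], who applied the WKB formula to the approximate metric for $0.876\le p\le1.14$. At fixed mass they found that the grey-body factors enhance the emission at moderate $p$, and that the emission rate vanishes as $p\to1.14$. Bonanno and Silveravalle [4] followed the evaporation to negative masses. They replaced the sum over grey-body factors by a constant, so that $\dot M\propto-T^2$, and fitted $T^2\propto(\mathrm{const}-M)^\eta$ with $\eta=0.787$. In their model $|M|$ grows as $t^{1/(1-\eta)}$ for all time. To our knowledge the grey-body factors at negative mass have not been determined.

Here we treat all hot black holes at once, with no approximation to the metric or to the scattering problem. We write $A\asymp B$ if $A/B$ lies between two positive absolute constants, and $x_+=\max(x,0)$. Our main result is that the Maxwell plus Dirac power of every hot black hole satisfies

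$$
P\asymp m^2(1+m|M|)^{4/3},\qquad
P>6\times10^{-5}\,m^2\max\left\{1,\left(-\tfrac52mM\right)_+^{4/3}\right\}. \tag{1}
$$

Since $4/3>1$, the evaporation cannot go on for ever. We also show that the true asymptotic exponent of the temperature is $\eta=2/3$.

Section II gives the field equations and the wave equations. Section III derives bounds on the geometry. Section IV bounds the grey-body factors, proves (1) and estimates the lifetime. Section V contains the conclusions and open problems. A sign property of the Ricci tensor is proved in the Appendix.

## II. The metric and the wave equations

The metric is

$$
ds^2=-h\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2 .
$$

By a *hot black hole* we mean any solution of the field equations with the following properties.

- The functions $h,f$ are smooth for $r\ge r_0$, positive for $r>r_0$, and have simple zeros at $r_0$.
- At infinity both equal $1-2M/r$ up to terms that decay exponentially together with their derivatives.
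- The non-Schwarzschild parameter $\delta=r_0\,(df/dr)_{r_0}-1$ is positive.

The solutions with $p>0.876$ in [2–4,8,9] are of this type. We put $N=1+\delta$ and denote the surface gravity by $\kappa=2\pi T$.

We use the conformal variables of Podolský, Švarc, Pravda and Pravdová [6]:

$$
\rho=\int_r^\infty\sqrt{\frac hf}\,\frac{dr}{r^2},\qquad u=\frac1r,\qquad F=\frac h{r^2}.
$$

A prime means $d/d\rho$. Infinity is at $\rho=0$, where $u=\rho$ and $F=\rho^2-2M\rho^3$ up to exponentially small terms. The horizon is at $\rho=\rho_0$, where $F=0$ and $F'=-2\kappa$. Also $u'>0$ and $f=Fu'^2/u^2$. Define

$$
W=F''-2,\qquad \sigma=\frac{F'u'}u,\qquad a=\frac{Fu''}u,\qquad b=1+\sigma-3f .
$$

These functions measure the curvature: the square of the Weyl tensor is $W^2/(3r^4)$, while $b=-r^2G^r_r$ and $2a=r^2(G^r_r-G^t_t)$.

The field equations of [6], which also appear as Eqs. (2.8)–(2.10) of [8], become, with $\Omega=1/u$ and $\mathcal H=-F$,

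$$
u^3W''=6m^2u'', \tag{2}
$$

$$
a=2f-\sigma+\tfrac16W, \tag{3}
$$

$$
6m^2r^2b=F'W'-\tfrac12W^2-2W. \tag{4}
$$

At the horizon $a=0$, $b=-\delta$, $\sigma=-N$ and $W=-6N$.

The tortoise coordinate is given by $dr_*=-d\rho/F$. The Maxwell potential is $\ell(\ell+1)F$, and the Dirac potentials are $w^2\pm dw/dr_*$ with $w=k\sqrt F$ [9]. Both wave equations can be written as

$$
\frac{dy}{dr_*}=Az,\qquad \frac{dz}{dr_*}=-A\gamma y, \tag{5}
$$

with the following data.

| Field | $\lambda$ | $A$ | $\gamma$ | $g_\lambda$ | $n$ |
|---|---|---|---|---|---|
| Maxwell, $\ell\ge1$ | $\ell(\ell+1)$ | $\omega$ | $1-\lambda F/\omega^2$ | $2\ell+1$ | 2 |
| Dirac, $k\ge1$ | $k^2$ | $\omega+w$ | $(\omega-w)/(\omega+w)$ | $2k$ | 4 |

In the Dirac case $y\pm z$ obey the two second-order equations. The scattering solution has $y\sim e^{-i\omega r_*}+\mathcal Re^{i\omega r_*}$ at infinity and $y\sim\mathcal Te^{-i\omega r_*}$ at the horizon. The grey-body factor is $\Gamma_\lambda=|\mathcal T|^2=1-|\mathcal R|^2$.

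The power emitted in each field is [10,11]

$$
P_{\rm field}=\frac n{2\pi}\int_0^\infty\sum_\lambda g_\lambda\Gamma_\lambda(\omega)\,\frac{\omega\,d\omega}{e^{\omega/T}\mp1}, \tag{6}
$$

with the upper sign for photons. The value $n=4$ counts two neutrino flavours and their antiparticles, as in [9,11]. We denote the sum of the two powers by $P$.

## III. Bounds on the geometry

The Appendix shows that $a<0$ and $b<0$ everywhere outside a hot black hole. By (2), the functions $u$ and $W$ are then strictly concave in $\rho$. All estimates in this section rest on that fact.

### A. Horizon radius and temperature

Introduce

$$
v=\rho/\rho_0,\qquad \tau=1-v,\qquad U=r_0u,\qquad \Lambda=2\kappa/\rho_0,\qquad K=r_0\rho_0 .
$$

Let $d\mu=-W_{vv}\,dv$, which is a positive measure on $[0,1]$, and write $\langle g\rangle=\int g\,v\,d\mu$. Taylor's formula at $v=0$, together with $F(\rho_0)=0$, gives

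$$
\frac F{\rho_0^2}=v^2(1-v)+\frac16\int_0^1\left[v^3(1-s)^3-(v-s)_+^3\right]d\mu(s).
$$

The first three derivatives at $v=1$ give

$$
\Lambda=1+\tfrac12\langle\tau^2\rangle,\qquad
6\delta=\langle\tau+\tau^2\rangle,\qquad
-W_v(1)=6N+\langle1\rangle .
$$

We may therefore write

$$
\langle\tau^2\rangle=6\delta\theta,\qquad \langle\tau\rangle=6\delta(1-\theta),\qquad \Lambda=1+3\delta\theta,\qquad 0<\theta<\tfrac12 .
$$

At the horizon, Eq. (4) becomes

$$
\Lambda\left(N+\tfrac16\langle1\rangle\right)=N(1+3\delta)-p^2\delta . \tag{7}
$$

Equation (2) reads $-U_{vv}\,dv=U^3d\mu/(6p^2)$. The boundary values are $U(0)=0$, $U(1)=1$, $U_v(0)=K$ and $U_v(1)=N/\Lambda$, the last following from $\sigma=-N$. Integrating against $v$ and against $\tau$, we find

$$
\langle U^3\rangle=6p^2\left(1-\frac N\Lambda\right),\qquad
K=1+\frac{\langle U^3\tau/v\rangle}{6p^2}. \tag{8}
$$

The first relation forces $\Lambda>N$, that is, $\theta>1/3$. Hence

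$$
N<\Lambda<1+\tfrac32\delta,\qquad U_v(1)>\tfrac23,\qquad \langle U^3\rangle<2p^2 . \tag{9}
$$

Concavity also gives $v\le U\le Kv$.

To bound $p$ from above, insert the Cauchy–Schwarz inequality $\langle1\rangle\ge\langle\tau\rangle^2/\langle\tau^2\rangle$ into (7). The result is

$$
p^2\le5-4\theta-\theta^{-1}+3\delta\theta(1-\theta).
$$

To bound $p$ from below, use $U^3\ge v^3\ge2v^2-v=1-3\tau+2\tau^2$. This gives $\langle U^3\rangle\ge\langle1\rangle-18\delta+30\delta\theta$. Eliminating $\langle1\rangle$ and $\langle U^3\rangle$ by (7) and (8), we obtain

$$
p^2\ge\tfrac23+\delta\left(\theta^{-1}-4+5\theta\right).
$$

Optimizing both bounds over $\theta$ yields

$$
\tfrac23+(2\sqrt5-4)\,\delta\le p^2<1+\tfrac34\delta . \tag{10}
$$

Next we bound $K$. By (10), $\langle\tau^3\rangle\le\langle\tau^2\rangle<3\delta<6.4p^2$. Hölder's inequality then gives

$$
\langle U^3\tau/v\rangle\le K\langle U^2\tau\rangle\le K\langle U^3\rangle^{2/3}\langle\tau^3\rangle^{1/3}<3Kp^2 .
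$$

By (8) we have $1<K<1+K/2$, so $K<2$. Since $2\kappa r_0=\Lambda K$,

$$
N<2\kappa r_0<D,\qquad D\equiv2+3\delta . \tag{11}
$$

As a check, the solution certified in [8] has $p=1$ and $\delta\approx0.363$, and its parameters correspond to $\Lambda\approx1.434$ and $K\approx1.032$. These values satisfy (9)–(11).

### B. The potential barrier

The concave function $F''$ equals $2$ at infinity and $-2D$ at the horizon. It changes sign once, so $F$ has a single critical point, which is its maximum $F_{\max}$. Concavity also gives $F''\ge-2D$, and therefore

$$
F\ge2\kappa\xi-D\xi^2,\qquad \xi=\rho_0-\rho . \tag{12}
$$

The difference $F/\rho_0^2-\Lambda v^2(1-v)$ has double zeros at $v=0$ and $v=1$, and its fourth derivative is negative. By the Hermite interpolation formula it is negative between them. Thus

$$
F\le\Lambda\rho_0^2\,v^2(1-v),\qquad F_{\max}\le\frac{16\kappa^2}{27\Lambda}. \tag{13}
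$$

### C. The mass

We derive a Smarr relation, following the scaling-charge method used for planar black holes [12]. Let

$$
Q=F'(W+3m^2r^2)-3FW' .
$$

Differentiate $Q$, and substitute $FW''=6m^2r^2a$, Eq. (4) and the identity $3a+2b=W/2+2-\sigma$. This gives

$$
Q'=-2W-6m^2r^2 .
$$

At the horizon $Q=-2\kappa(3p^2-6N)$, and at infinity $Q=6m^2r-18m^2M+o(1)$. Moreover $\int_0^{\rho_0}W\,d\rho=-2\kappa-2\rho_0$ and $r^2d\rho=-dr/u'$. Integration therefore gives

$$
3M=2TS+r_0-Y-\frac{2(2\kappa-\rho_0)}{3m^2}, \tag{14}
$$

where

$$
S=\pi\left(r_0^2-\frac{2\delta}{m^2}\right),\qquad Y=\int_{r_0}^\infty\left(\frac1{u'}-1\right)dr>0 .
$$

Here $S$ is the Wald entropy [2,4].

To bound $Y$, write it as $r_0\int_0^1(K-U_v)U^{-2}dv$ and exchange the order of integration:

$$
Y=\frac{r_0}{6p^2}\int_0^1U(s)^3\left(\int_s^1\frac{dv}{U^2}\right)d\mu(s).
$$

Since $U_v>2/3$, the inner integral is at most $\tfrac32(1-U)/U\le\tfrac32\tau/U$. Using $U/v\le K<2$, $U\le1$ and $\theta>1/3$, we get

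$$
Y\le\frac{r_0}{4p^2}\langle U^2\tau/v\rangle\le\frac{r_0}{2p^2}\langle\tau\rangle<\frac{2\delta r_0}{p^2}. \tag{15}
$$

Equations (10) and (11) give $N\asymp p^2$ and $T\asymp mp$. Equations (14) and (15) then give

$$
3M=2TS+O(p/m). \tag{16}
$$

By (10), $2\delta-p^2>(5p^2-8)/3$, so for large $p$ we have $-S\asymp r_0^2$ and $-mM\asymp p^3$. Since also $p^2>2/3$, every hot black hole obeys

$$
N\asymp p^2,\qquad T\asymp mp,\qquad 1+m|M|\asymp p^3 . \tag{17}
$$

We also need two explicit inequalities. From (14) and (15),

$$
-3m^2M<\kappa\left(2\delta-p^2+\tfrac43\right)+\frac{2\delta-p^2}{r_0}.
$$

Now $2\delta-p^2<1.53\,\delta-2/3$, $1/r_0<2\kappa/N$ and $\delta/N\le N/4$. The right side is therefore less than $2.4\,\kappa N$. In addition, (11) and $p^2<N$ bound $\kappa$ from below. Thus

$$
-M<\frac{4\kappa N}{5m^2},\qquad \kappa^2>\frac{m^2N}4 . \tag{18}
$$

In particular $T>m/4\pi$ for every hot black hole.

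Finally, consider a smooth family at fixed $\alpha$ that extends to $M\to-\infty$. The first law $dM=T\,dS$ [2,13] and Eq. (16) give

$$
\frac{d\ln|S|}{d\ln|M|}=\frac M{TS}=\frac23+O\big((m|M|)^{-2/3}\big).
$$

The error term is integrable in $\ln|M|$. Integrating and using (16) again, we find a constant $C_T>0$ such that

$$
T=C_T\,m^{4/3}|M|^{1/3}\left[1+O\big((m|M|)^{-2/3}\big)\right]. \tag{19}
$$

So $\eta=2/3$ asymptotically. The first law is used only for (19).

## IV. Grey-body factors and energy emission rates

The system (5) conserves $\mathrm{Im}(\bar yz)=-\Gamma_\lambda$. By Sec. III B, $\gamma$ decreases from $1$ to a minimum $\gamma_0$ and then increases back to $1$. The quantity $H=|z|^2+\gamma|y|^2$ obeys

$$
\frac{dH}{dr_*}=\frac{d\gamma}{dr_*}|y|^2,\qquad H(-\infty)=2\Gamma_\lambda,\qquad H(+\infty)=2(2-\Gamma_\lambda). \tag{20}
$$

### A. Transmission above the barrier

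Let $\omega^2>\lambda F_{\max}$, so that $\gamma_0>0$. We use an argument of Visser [14], which in the form (5) covers both spins.

Put $\nu=H/\sqrt\gamma$. Then $\nu\ge2|y||z|\ge2\Gamma_\lambda$, and (20) gives

$$
\left|\frac{d\nu}{dr_*}\right|\le\frac12\left|\frac{d\ln\gamma}{dr_*}\right|\sqrt{\nu^2-4\Gamma_\lambda^2}.
$$

Thus $\operatorname{arcosh}(\nu/2\Gamma_\lambda)$ starts from zero and increases by at most $\ln(1/\gamma_0)$. At infinity this means $2/\Gamma_\lambda-1\le(\gamma_0+\gamma_0^{-1})/2$. Hence, for both fields,

$$
\Gamma_\lambda\ge\frac{4\gamma_0}{(1+\gamma_0)^2}\ge1-\frac{\lambda F_{\max}}{\omega^2}. \tag{21}
$$

Set $Z=\omega^2/F_{\max}$, and let $\lambda_1$ be the lowest value of $\lambda$, so that $\lambda_1=2$ for Maxwell and $\lambda_1=1$ for Dirac. We claim that

$$
\sum_\lambda g_\lambda\Gamma_\lambda\ge\sum_\lambda g_\lambda\left(1-\frac\lambda Z\right)_+\ge\frac12(Z-\lambda_1)_+ . \tag{22}
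$$

For Dirac, with $j^2\le Z\le(j+1)^2$, the middle sum equals $Z/2-(Z-j^2-j)^2/(2Z)$, and $(Z-j^2-j)^2\le Z$ on this interval. For Maxwell, with $j(j-1)\le Z\le j(j+1)$, it equals $Z/2-1+[j^2-(Z-j^2)^2]/(2Z)$, and the bracket is nonnegative. This proves (22).

Now let $x=\omega/T$, $x_*=8\pi/\sqrt{27}$ and $x_1=x_*\sqrt{\lambda_1}$. By (13) and (9), $Z\ge Nx^2/x_*^2$. Since $N\ge1$, we have $(Z-\lambda_1)_+\ge N(x^2-x_1^2)_+/x_*^2$. Substitution into (6) gives

$$
\frac{P_{\rm field}}{NT^2}\ge\frac n{4\pi x_*^2}\int_{x_1}^\infty\frac{(x^2-x_1^2)\,x\,dx}{e^x\mp1}
\ge\frac n{4\pi x_*^2}\,\frac{2x_1^2+6x_1+6}{e^{x_1}+1}.
$$

The last expression exceeds $0.0010$ for Maxwell and $0.0087$ for Dirac. Therefore

$$
P>0.0097\,NT^2 . \tag{23}
$$

### B. Tunnelling below the barrier

By (12), $F\ge F_1\equiv3\kappa^2/(4D)$ on the interval $\kappa/2D\le\xi\le3\kappa/2D$. By (13) and $\Lambda>D/3$, the tortoise length of this interval satisfies

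$$
d\ge\frac\kappa{DF_{\max}}\ge\frac9{16\kappa}.
$$

Suppose that $q^2\equiv\lambda F_1\ge4\omega^2$. The interval then lies between the two zeros of $\gamma$. We label the inner zero by 1 and the outer zero by 2. Equation (20) shows that $H$ decreases up to the first and increases beyond the second, so

$$
|z_1|^2\le2\Gamma_\lambda,\qquad |z_2|^2\le4 .
$$

The transfer matrix of (5) is real, so $z_2=Cy_1+C_1z_1$ with real $C$ and $C_1$. Hence $\mathrm{Im}(\bar z_1z_2)=C\,\Gamma_\lambda$, which gives $\Gamma_\lambda\le8/C^2$.

Here $C$ is the value of $z_2$ for the solution with $y_1=1$ and $z_1=0$. Between the zeros, both coefficients $A$ and $-A\gamma$ are nonnegative, so lowering them can only lower $C$. Replace them by zero outside our interval. Inside it, replace them by the constants $(\omega,\,3q^2/4\omega)$ for Maxwell and $(q,\,q/2)$ for Dirac. In both cases

$$
C\ge2^{-1/2}\sinh(qd/\sqrt2),\qquad qd/\sqrt2>\tfrac13\sqrt{\lambda/D}.
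$$

Consequently,

$$
\Gamma_\lambda\le\frac{16}{\sinh^2\left(\tfrac13\sqrt{\lambda/D}\right)}\qquad\text{for}\quad\lambda\ge\frac{16D\omega^2}{3\kappa^2}. \tag{24}
$$

For the remaining modes we use $\Gamma_\lambda\le1$. For both fields $\sum_{\lambda\le s}g_\lambda\le2s$ for every $s>0$, so

$$
\sum_\lambda g_\lambda\Gamma_\lambda\le D\left[\frac{32\omega^2}{3\kappa^2}+2\int_0^\infty\min\left\{1,\frac{16}{\sinh^2(\sqrt s/3)}\right\}ds\right]. \tag{25}
$$

The integral converges and $D<3N$. By (6), each power is at most an absolute constant times $NT^2$.

### C. The emission law

Combining (23), (25) and (17), we obtain for each field separately, and hence for their sum,

$$
P\asymp NT^2\asymp m^2p^4\asymp m^2(1+m|M|)^{4/3}.
$$

For the explicit bound, note that (18) gives $N\kappa^2>m^2/4$. For $M<0$ it also gives

$$
N\kappa^2=(N\kappa)^{4/3}\left(\frac{\kappa^2}N\right)^{1/3}>\frac{m^2}4\left(\tfrac52m|M|\right)^{4/3}.
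$$

Since $0.0097/(16\pi^2)>6\times10^{-5}$, these inequalities and (23) complete the proof of (1).

Near $M=0$, Eq. (1) says that $M^2P\asymp(mM)^2$. This proves the suppression found in [9], where rates are compared in units of the mass, and it fixes the order of the zero. However, letting $p\to1.14$ at fixed $M$ sends $\alpha$ to infinity, whereas an evaporating black hole has fixed $\alpha$. At fixed $\alpha$ the power has a positive lower bound. The data in Table II of [9] agree with this: in units of $m^2$ they rise from $1.0\times10^{-3}$ at $p=0.876$ to $1.2\times10^{-2}$ at $p=1.14$. They also show that our numerical constant is far from optimal.

At large $p$ the grey-body factors determine the exponent. A fixed number of transmitted modes would give $P\propto T^2\propto|M|^{2/3}$. The Stefan–Boltzmann law with the horizon area would give $P\propto r_0^2T^4\propto M^2$. In fact (22) and (25) show that about $p^2$ partial waves are transmitted at $\omega\sim T$. Equivalently, $P\asymp T^4/m^2$, so the effective radiating area stays of order $m^{-2}$ while the horizon area diverges.

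### D. The lifetime

As in [4,9,11], we describe evaporation quasi-statically. The black hole passes through hot solutions at fixed $\alpha$, and $dM/dt=-P$.

Suppose such a history starts from a mass $M_0\ge0$ and lasts for a time $t_*$. With $\zeta=-mM$, Eq. (1) gives

$$
t_*<\frac1{6\times10^{-5}\,m^3}\int_{-mM_0}^\infty\frac{d\zeta}{\max\{1,(5\zeta/2)_+^{4/3}\}}
<\frac{1.7\times10^4}{m^3}\left(mM_0+\frac85\right). \tag{26}
$$

For a black hole that enters the branch at the crossing point, $mM_0\approx0.438$ and $t_*<3.5\times10^4\,m^{-3}$. The bound (26) assumes nothing about the extent or uniqueness of the branch. It remains valid if further fields carry away positive energy.

If the branch covers all masses below $M_0$, as the numerical work [3,4] indicates, the history continues until $M\to-\infty$. Integrating both sides of (1) up to $t_*$ and using (17), we find as $t\to t_*$

$$
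-M\asymp\frac1{m^{10}(t_*-t)^3},\qquad r_0\asymp\frac1{m^4(t_*-t)},\qquad T\asymp\frac1{m^2(t_*-t)} . \tag{27}
$$

The exterior curvature does not grow during this runaway. Concavity gives $W\ge-6N$ and $u'/u\le1/\rho$. With (13), the latter implies $f\le\Lambda$. Since $a+b=W/6+1-f$ and $a,b<0$,

$$
-6N\le W<6(\Lambda-1),\qquad |a|+|b|<\Lambda+\delta .
$$

All curvature components in the static orthonormal frame are thus $O(N/r_0^2)=O(m^2)$. The fractional change of mass in one thermal time is also uniform along the branch:

$$
\frac P{T\,(|M|+m^{-1})}\asymp m^2 .
$$

If $m$ is well below the Planck mass, both quantities remain small in Planck units up to $t_*$.

## V. Conclusion

We have bounded the Maxwell and Dirac Hawking emission of all hot non-Schwarzschild black holes of Einstein–Weyl gravity, using the exact field equations. The results are as follows.

- The power satisfies $P\asymp m^2(1+m|M|)^{4/3}$ at every mass. At fixed coupling neither the temperature nor the power vanishes at $M=0$, so this point is not an endpoint of evaporation.
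- At large radius $-M\asymp m^2r_0^3$ and $T\asymp m^2r_0$. The asymptotic exponent of $T^2$ in $|M|$ is $2/3$, in place of the fitted value $0.787$ of [4].
- The number of transmitted partial waves grows like the horizon area. This replaces the everlasting power law of [4] by the finite lifetime (26) and the runaway (27). It strengthens the argument of [4,15] that evaporation along this branch is physically unacceptable.

The bounds are a priori statements about every hot solution. We have not proved that solutions exist for every $p$; for this we rely on the numerical evidence, and only (19) and (27) need an unbounded branch. The quasi-static law is an assumption, which we have not derived from the semiclassical equations. As in [9], gravitons are omitted. So is the massive ghost, which may carry negative energy and could alter the evolution [15].

It also remains to show that $P/|M|^{4/3}$ has a limit and to compute it. We expect the limit to be determined by the planar black hole that was matched to a Ricci-flat exterior in [16].

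## Appendix: Signs of the Ricci components

We prove that $a<0$ and $b<0$ for $0<\rho<\rho_0$. "Outward" means towards smaller $\rho$. Put

$$
J=u'W-uW',\qquad X=u(a+b),\qquad L=\tfrac16J+2u'b .
$$

The definitions and Eq. (3) give

$$
a+b=\tfrac16W+1-f,\qquad 3a+2b=\tfrac12W+2-\sigma,\qquad r\frac{df}{dr}=1-f-b-2a . \tag{A1}
$$

Eliminating $W'$ from (4) in favour of $J$ gives

$$
6m^2r^2b+W(3a+2b)+F'J/u=0 . \tag{A2}
$$

Differentiating (4) and $J$, and using (2), we obtain

$$
(r^2b)'=F'u''/u^3,\qquad J'=(W-6m^2r^2)\,u'' . \tag{A3}
$$

Differentiating $X=u(W/6+1-f)$, and then $F^2u''=F(X-ub)$, we obtain

$$
X'=u'b-\tfrac16J,\qquad (F^2u'')'=-FL . \tag{A4}
$$

At infinity $r^2b$, $X$, $F^2u''$ and $F$ all tend to zero.

At the horizon, (A4) gives $2F'u''=-L$, and (A2) gives $F'L=p^2\delta\,u$. Hence $u''<0$ there, and $a,b<0$ just outside. Suppose that $ab$ vanishes somewhere in the exterior, and let $\rho_1$ be the first such point going outward.

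**Case 1: $b(\rho_1)=0$.** We first show that $\sigma>0$ at $\rho_1$. If $\sigma<0$, then $F'<0$ just inside. If $\sigma=0$, then $f=1/3$ and $W=6a-4\le-4$, so $F''<0$ and again $F'<0$ just inside. In either event (A3) makes $b$ positive just inside, which is false. So $\sigma>0$, and $f=(1+\sigma)/3>1/3$.

If also $a(\rho_1)=0$, then $J(\rho_1)=0$ by (A2). Equations (A3) and (A4) form a regular homogeneous linear system for $(b,J,u'')$ in the exterior. They would force $b\equiv0$, contrary to $\delta>0$. So $a(\rho_1)<0$, and just outside $\rho_1$ we have

$$
b>0,\qquad f>\tfrac13,\qquad X<0 .
$$

These three inequalities persist outward. While they hold, $a<0$ and $\sigma=b+3f-1>0$, so $r^2b$ increases outward by (A3). By (A1), $r\,df/dr>1-f$, so $f$ cannot fall to $1/3$. At a first zero of $X$, Eqs. (A2), (A4) and (3) give

$$
X'=\frac{ub}{F'}\left(m^2r^2+2f+b\right)>0,
$$

which is incompatible with $X<0$ just inside. Thus $r^2b$ is positive and increasing all the way to infinity, a contradiction.

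**Case 2: $a(\rho_1)=0$ and $b(\rho_1)<0$.** Equation (A3) gives

$$
\frac{FL'}u=4fb+a\left(\tfrac16W-m^2r^2+2b+2\sigma\right).
$$

At a zero of $L$ with $b<0$, we use (A2) to eliminate $m^2r^2$ and get

$$
\frac{FL'}u=4fb+2ab+\frac{Wa(a+b)}{2b}.
$$

If $0\le a\le-b$, then $W<6f$ by (A1), and $0\le a(a+b)/b\le|b|/4$. The last term is then at most $3f|b|/4$. Therefore

$$
L=0,\quad b<0,\quad 0\le a\le-b\quad\Longrightarrow\quad L'<0 . \tag{A5}
$$

By (A4), $L(\rho_1)\ge0$. By (A5), $L>0$ just outside $\rho_1$. There we have

$$
a>0,\qquad b<0,\qquad J=6L-12u'b>0 .
$$

Let $(\rho_2,\rho_1)$ be the maximal interval on which these three inequalities hold. On it $X$ increases outward, by (A4). As long as $X\le0$, (A5) keeps $L$ positive, and so $F^2u''$ increases outward.

If $\rho_2=0$, then $X\to0$ forces $X<0$ on the whole interval. Then $F^2u''$ cannot tend to zero, a contradiction. If $\rho_2>0$ and $X(\rho_2)\le0$, then at $\rho_2$ we have $a>0$, $b\le-a<0$ and $J\ge-12u'b>0$. This contradicts maximality. Hence $\rho_2>0$, and $a>-b\ge0$ there.

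Suppose that $J(\rho_2)=0$. Then (A2) gives $W(3a+2b)=6m^2r^2|b|$ with $3a+2b>|b|$, so $W<6m^2r^2$. By (A3), $J'<0$, which is incompatible with $J>0$ just inside. The only remaining possibility at $\rho_2$ is $b=0$ with $J>0$.

Since $b<0$ just inside, (A3) gives $F'(\rho_2)\le0$. Equation (A2) becomes $3Wa=-F'J/u$, which leaves two alternatives.

- $F'<0$ and $W>0$. Then (4) gives $W'<0$.
- $F'=W=0$. Then $W'=-J/u<0$ and $F''=2$.

In both cases, just outside $\rho_2$,

$$
F'<0,\qquad W>0,\qquad W'<0 .
$$

These inequalities imply $a>0$ by (3), hence $W''>0$ by (2), and also $F''>0$. All three therefore strengthen outward and persist to infinity. Then $F$ increases outward for ever, which contradicts $F\to0$.

Both cases are impossible, so $a<0$ and $b<0$ throughout the exterior. ∎
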